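\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=1in]{geometry}

\setenumerate[0]{wide,label=\textnormal{(\alph*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\ulL}{\underline{L}}
\newcommand{\calC}{\mathcal C}
\newcommand{\ulC}{\underline{\mathcal C}}
\newcommand{\calR}{\mathcal R}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bfb}{\mathbf b}
\newcommand{\tJ}{\widetilde J}
\newcommand{\tW}{\widetilde W}

\title[Instability of Self-Similar Euler Implosions]{A Short Proof of the Instability of Self-Similar Euler Implosions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cicortas, Rodnianski and Sandine showed that regular self-similar implosions of the isentropic Euler equations are unstable to shock formation. We give a shorter proof of their three theorems. It uses no double null formulation, and the main bootstrap involves only the amplitude of the perturbation. The gradient is then found from ordinary differential equations that go back to Lax and John. The argument also weakens the smallness condition on smooth perturbations and removes an exterior stability hypothesis.
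\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study radial isentropic flows of a polytropic gas in dimension $d\geq2$. For a gas with pressure $\rho^\gamma/\gamma$, $\gamma>1$, the density $\rho>0$ and the radial velocity $\xi$ solve
\begin{equation}\label{eq:euler}
\begin{cases}
\p_t\rho+r^{1-d}\p_r(r^{d-1}\rho\xi)=0,\\
\p_t\xi+\xi\p_r\xi+\rho^{\gamma-2}\p_r\rho=0.
\end{cases}
\end{equation}
Regular solutions are known to break down in two ways. At a shock the gradient becomes infinite while the solution stays bounded. At an implosion the solution itself becomes infinite. Cicortas, Rodnianski and Sandine \cite{CRS} proved that small perturbations of the known regular self-similar implosions form a shock before the implosion time. Our purpose is to give a simpler proof of their result.

\subsection{Self-Similar Implosions}

Smooth self-similar implosions were constructed by Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS}, and further examples were found in \cite{BCG,SWWZ}. Examples of finite regularity appear in \cite{JT}. Their instability to shocks was first seen numerically by Biasi \cite{Bi}.

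The boundary of the acoustic past of the implosion point is called the \emph{sonic cone}. It corresponds to a node of the ODE for the profile, with eigenvalues $0<\kappa<\kappa A$. As in \cite{CRS}, we call $\kappa$ the \emph{surface gravity} and $A>1$ the \emph{regularity threshold}.

\begin{theorem}[Rough version of Theorems \ref{thm:1}, \ref{thm:2} and \ref{thm:3}]
Each of the following perturbations of an admissible implosion forms a shock before the implosion time.
\begin{enumerate}
\item A perturbation supported outside the sonic cone, with a compressive jump in its first derivative at the cone.
\item A perturbation supported outside the sonic cone, with a compressive jump in its $N$th derivative at the cone, where $2\leq N<A$.
\item For smooth backgrounds, a smooth perturbation near the cone which is sufficiently narrow in relation to its slope. Such perturbations can be arbitrarily small in $C^{\lfloor A\rfloor}$. For compactly supported pulses, the shock stays away from the outer edge of the pulse, and the flow beyond that edge remains smooth up to the implosion time.
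\end{enumerate}
\end{theorem}

The precise statements contain Theorems 3.4, 3.6 and 3.13 of \cite{CRS}, including the blow-up time in the first and the pointwise bounds in the last.

\subsection{Discussion of the Proof}

We use self-similar coordinates $(\tau,x)$ in which the sonic cone is $\{x=0\}$. Let $a$ and $b$ be the perturbations of the outgoing and ingoing Riemann variables. If we drop $a$ and expand at the cone, we obtain the Burgers equation
\[
\p_\tau b+(\kappa x+k_+b)\p_xb=\kappa Ab,\qquad k_+=\tfrac{\gamma+1}{4}.
\]
Let $J$ and $W$ be the derivatives of $x$ and $b$ with respect to the label of a characteristic. They solve the linear system
\begin{equation}\label{eq:model}
\dot J=\kappa J+k_+W,\qquad \dot W=\kappa AW.
\end{equation}
Since $A>1$, any negative initial value of $W$ drives $J$ to zero, and $\p_xb=W/J$ blows up. For small data this takes a long time, during which we must control the coupling to $a$. We do so in three steps, each of which uses only the previous ones.

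First, we bound $|a|+|b|$. Outgoing characteristics cross the relevant region quickly, which makes $a$ much smaller than $b$. Ingoing characteristics leave the cone exponentially fast, which makes the errors in the equation for $b$ integrable. No derivative of the perturbation enters this step.

Second, we bound $\p_xa$. The equation for $\p_xa$ contains the singular quantity $\p_xb$, but an integrating factor removes it exactly. The bound therefore follows from the first step, however large $\p_xb$ is.

Third, $(J,W)$ now solves a linear ODE whose coefficients are already known to be close to those of \eqref{eq:model}. Integrating it gives the shock, its time and location, and the regularity of the flow outside the pulse.

\subsection{Comparison with Earlier Work}

To our knowledge, the only earlier proof is that of \cite{CRS}. It rewrites the equations in double null coordinates, constructs and expands the null coordinates of the background, and fixes a gauge. It then propagates five coupled bootstrap bounds, for two derivatives of the perturbation, two inverse foliation densities, and $x$. This is done once for finite regularity and again for smooth data. Here Lemma~\ref{lem:estimates} replaces all of these steps.

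There are two by-products. The smallness condition in Theorem~\ref{thm:3} involves the shape parameter $\Lambda\geq1$ of the data in place of $\Lambda^2$. Also, part (c) of that theorem does not assume that the exterior of the background is stable.

The statements, the amplification mechanism, the time scale, and the observation that $a$ is small in a thin region are all due to \cite{CRS}. Our $J$ is a multiple of their inverse foliation density, a quantity central to the work of Christodoulou \cite{Ch}. The integrating factor is due to Lax \cite{La}. Versions of it for flows with geometric source terms appear in \cite{CYZ,CCW}. The use of the pair $(J,W)$ goes back to John \cite{Jo}; see also \cite{CP}. The computation for Theorem~\ref{thm:1} is that of \cite{CRS} in linear form. It originates in the kink instability of Ori and Piran \cite{OP}; see also \cite{Ha}. Our contribution is to combine these tools so that the estimates decouple.

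\section{Formulations of the System}

We first introduce the self-similar variables, the backgrounds and the characteristic data. We then derive the two equations for the gradient on which the proof rests. Implicit constants depend only on the background unless stated otherwise.

\subsection{Self-Similar Renormalization}

Set $\alpha=(\gamma-1)/2$ and $k_\pm=(\alpha\pm1)/2$. The sound speed is $c=\rho^\alpha$, and the Riemann variables $R_\pm=\xi\pm c/\alpha$ satisfy
\begin{equation}\label{eq:riemann}
\big(\p_t+(\xi\pm c)\p_r\big)R_\pm=\mp\frac{(d-1)\alpha}{4r}(R_+^2-R_-^2).
\end{equation}
For a scaling exponent $\beta>0$ and $t<0$, put
\[
\tau=-\beta\log(-t),\qquad x=\tau+\log r,\qquad (R_+,R_-)=\frac{\beta r}{-t}(\bfa,\bfb).
\]
The implosion time $t=0$ corresponds to $\tau=\infty$. The system becomes
\begin{equation}\label{eq:total}
\ulL\bfb=F(\bfa,\bfb),\qquad L\bfa=G(\bfa,\bfb),
\end{equation}
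where the ingoing and outgoing vector fields are $\ulL=\p_\tau+s_-\p_x$ and $L=\p_\tau+s_+\p_x$, and
\begin{gather*}
s_-=1+k_+\bfb-k_-\bfa,\qquad s_+=1+k_+\bfa-k_-\bfb,\\
F(\bfa,\bfb)=-(\beta^{-1}+k_+\bfb-k_-\bfa)\bfb+\tfrac{(d-1)\alpha}{4}(\bfa^2-\bfb^2),\qquad G(\bfa,\bfb)=F(\bfb,\bfa).
\end{gather*}
We write $D=s_+-s_-=\alpha(\bfa-\bfb)$, which is positive because $\rho>0$.

\subsection{The Background}

Let $(a_*,b_*)(x)$ be a $\tau$-independent solution of \eqref{eq:total}, with speeds $S_\pm(x)$ and a sonic point at $x=0$, so that $S_-(0)=0$. Define $D_0$, $\kappa$ and $A$ by
\[
D_0=S_+(0),\qquad \kappa=S_-'(0),\qquad \kappa A=F_{\bfb}(a_*(0),b_*(0))-k_+b_*'(0).
\]

\begin{definition}\label{def:adm}
The background is \emph{admissible} if $D_0>0$, $\kappa>0$, $A>1$, $A\notin\mathbb Z$, and $(a_*,b_*)$ is $C^{\lfloor A\rfloor}$ near $x=0$. It is \emph{smooth} if it is also $C^\infty$ there.
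\end{definition}

This is the class considered in \cite{CRS}, where $D_0$ is written $2(1-w_0)$. Indeed, the profile is an integral curve of the planar field $(s_-G/s_+,F)$. The linearization of this field at the sonic point has the eigenvector $(a_*',b_*')(0)$, with eigenvalue $\kappa$, and has trace $F_\bfb-k_-a_*'(0)=\kappa+\kappa A$. So Definition~\ref{def:adm} says that the profile crosses a non-resonant node in the slow, or primary, direction. Such curves are automatically $C^{\lfloor A\rfloor}$, by Poincar\'e's linearization theorem. We set
\[
\omega=\kappa(A-1),\qquad \lambda=\frac{k_+}{D_0\,\omega}.
\]

\subsection{Perturbation Equations}

Write $(\bfa,\bfb)=(a_*+a,b_*+b)$. Then $s_-=S_-+k_+b-k_-a$, $s_+=S_++k_+a-k_-b$, and
\begin{equation}\label{eq:pert}
\ulL b=f(x,a,b),\qquad La=g(x,a,b),
\end{equation}
where
\begin{align*}
f&=F(a_*+a,b_*+b)-F(a_*,b_*)-(k_+b-k_-a)b_*',\\
g&=G(a_*+a,b_*+b)-G(a_*,b_*)-(k_+a-k_-b)a_*'.
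\end{align*}
Both $f$ and $g$ are polynomials in $(a,b)$ without constant term, and $f_b(0,0,0)=\kappa A$. If the background is $C^2$, their coefficients are $C^1$ in $x$, and for small $(x,a,b)$ we have
\begin{equation}\label{eq:taylor}
\begin{gathered}
s_-=\kappa x+O(x^2+|a|+|b|),\qquad f=\kappa Ab+O(|a|+|x||b|+b^2),\\
|s_+-D_0|+|D-D_0|+|S_-'-\kappa|+|f_b-\kappa A|\lesssim|x|+|a|+|b|,\\
|f|+|g|+|f_x|+|g_x|\lesssim|a|+|b|.
\end{gathered}
\end{equation}

\subsection{Characteristic Data}

As in \cite{CRS}, we pose data on two characteristics issuing from a point $p_-$ with $v_-:=\tau(p_-)\leq0$. On the ingoing background characteristic $\ulC_{p_-}$ we take $a=b=0$. The outgoing characteristic $\calC$ passes through $O=\{\tau=x=0\}$, and on it we prescribe $b=\bar b(\tau)$ with $\bar b(v_-)=0$. Thus $\bar b'=Lb$ on $\calC$, and along this curve
\begin{equation}\label{eq:constraint}
\frac{dx}{d\tau}=s_+,\qquad \frac{da}{d\tau}=g,\qquad a(p_-)=0.
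\end{equation}
For $\delta>0$, let $p_+$ be the point of $\calC$ with $\tau=\delta$, and let $\calC'$ be the arc from $p_-$ to $p_+$. This arc is always taken over a fixed compact interval of $x$ on which the background is defined.

Given a point in the future of the data, let $v$ be the time at which its ingoing characteristic leaves $\calC$. Let $v_-+u$ be the time at which its outgoing characteristic leaves $\ulC_{p_-}$. We use $u$ and $v$ as labels for characteristics. The label $u$ is normalized slightly differently in \cite{CRS}, which changes only the constants in our estimates.

The one result we quote is the classical local theory of the Goursat problem for diagonal $2\times2$ systems with smooth coefficients, such as \eqref{eq:riemann} and \eqref{eq:total}; see \cite[Chapter V]{CH} and \cite{LY,Li}. Data of class $C^n$, $1\leq n\leq\infty$, on two characteristic arcs with a common initial point determine a unique $C^n$ solution in a characteristic rectangle at that point. The sides of the rectangle are limited only by the lengths of the arcs, the $C^1$ norm of the data and a lower bound for the difference of the speeds.

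Patching such rectangles gives the \emph{maximal development} of the data in a given region. It is a relatively open union of rectangles $[0,u]\times[v_-,v]$, on which the solution is as regular as the data. It obeys the usual \emph{continuation criterion}: it can end only at a point in whose past the $C^1$ norm is unbounded, the two speeds coalesce, or the boundary of the region is approached. This includes points on the initial curves.

\subsection{Equations for the Gradient}

In this subsection the background and the solution are $C^2$. Write $q=\p_xa$. We begin with Lax's integrating factor.

\begin{lemma}\label{lem:lax}
Define
\[
E=D^{k_-/\alpha},\qquad Y=Eq-\int_0^b\Big(\frac{Eg_b}{D}\Big)(x,a,b')\,db'.
\]
If $(x,a,b)$ is small and $|Y|\leq1$, then
\[
|q|\lesssim|Y|+|b|,\qquad |LY|\lesssim|Y|+|a|+|b|,\qquad |\ulL a|\lesssim|Y|+|a|+b^2.
\]
\end{lemma}

\begin{proof}
The first bound is immediate. Differentiating $La=g$ in $x$ gives
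\[
Lq=(k_-q+g_b)\p_xb+(g_a-S_+'-k_+q)q+g_x.
\]
Regard $Y$ as a function of $(x,a,b,q)$. Since $D_b=-\alpha$, we have $Y_q=E$ and $Y_b=-(E/D)(k_-q+g_b)$. Since $Lb=f+D\p_xb$, the terms containing $\p_xb$ cancel in $LY$, leaving
\[
LY=Y_xs_++Y_ag+Y_bf+E\big((g_a-S_+'-k_+q)q+g_x\big).
\]
Here $Y_x=O(|q|+|b|)$ and $Y_a,Y_b=O(1)$, so \eqref{eq:taylor} gives the second bound. For the third, subtract the expansions
\[
g=bg_b+O(|a|+b^2),\qquad Dq=bg_b+O(|Y|+b^2),
\]
and use $\ulL a=g-Dq$.
\end{proof}

Next, let $x=X(\tau,v)$ be the ingoing characteristic with label $v$. A dot denotes $\p_\tau$ at fixed $v$. Set
\[
J=\p_vX,\qquad W=\p_v\big[b(\tau,X(\tau,v))\big]=J\p_xb,\qquad\sigma=\bar b'(v).
\]
Differentiating $\dot X=s_-$ and $\dot b=f$ in $v$ gives
\begin{equation}\label{eq:john}
\begin{cases}
\dot J=(S_-'-k_-q)J+k_+W,\\
\dot W=f_bW+(f_x+f_aq)J.
\end{cases}
\end{equation}
Differentiating along $\calC$ gives the initial values $J=D$ and $W=\sigma-f$ at $\tau=v$. The first equation can also be written $\dot J=(\p_xs_-)J$, so $J>0$ throughout the development. Finally,
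\begin{equation}\label{eq:Lb}
Lb=f+DW/J.
\end{equation}

We say that \emph{a shock forms} in a subset of the development if $a$ and $b$ are bounded there, while $J\to0$ and $Lb\to-\infty$ along a sequence of its points. In that case the ingoing characteristics focus, and the solution blows up in $C^{0,1}$ but not in $L^\infty$.

\section{Main Theorems}

\subsection{Exterior Perturbations of Finite Regularity}

In the first two theorems $p_-=O$, so that $\ulC_{p_-}=\{x=0,\ \tau\geq0\}$ and the interior of the sonic cone is unperturbed. Derivatives at $x=0$ are one-sided.

\begin{theorem}\label{thm:1}
Consider an admissible background and $C^1$ data with $p_-=O$ and $\sigma=\bar b'(0)<0$. Define $\tau_S$ by
\[
e^{\omega\tau_S}=1-\frac1{\lambda\sigma}.
\]
Then the development contains $\{x=0,\ 0\leq\tau<\tau_S\}$. On this segment $b=0$, and $Lb\to-\infty$ as $\tau\to\tau_S$.
\end{theorem}

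\begin{proof}
On $\{v=0\}=\{x=0\}$ we have $a=b=0$ and $La=\ulL a=0$, hence $q=0$. As $v\to0$ we therefore have $a=o(v)$ and $X,b=O(v)$, so
\[
\dot X=\kappa X+k_+b+o(v),\qquad \dot b=\kappa Ab+o(v),
\]
locally uniformly in $\tau$. This uses only $C^1$ regularity of the background and the solution. Integrate in $\tau$, divide by $v$ and let $v\to0$. We find that $(J,W)$ solves \eqref{eq:model} on $\{v=0\}$, with initial value $(D_0,\sigma)$. Hence
\[
W=\sigma e^{\kappa A\tau},\qquad J=D_0e^{\kappa\tau}\big(1+\lambda\sigma(e^{\omega\tau}-1)\big),\qquad
Lb=\frac{\sigma e^{\omega\tau}}{1+\lambda\sigma(e^{\omega\tau}-1)}.
\]
The last expression is finite before $\tau_S$, so the continuation criterion applies up to that time. It tends to $-\infty$ at $\tau_S$.
\end{proof}

\begin{theorem}\label{thm:2}
Consider an admissible background and an integer $2\leq N<A$. Take $C^N$ data with $p_-=O$ and
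\[
\bar b(0)=\dots=\bar b^{(N-1)}(0)=0,\qquad \bar b^{(N)}(0)<0.
\]
For every sufficiently small $\delta>0$, a shock forms in the maximal development of $\calC'$, and the solution is bounded on all of this development.
\end{theorem}

\begin{corollary}
For $0\leq k<\lfloor A\rfloor$, an admissible background has at least $\lfloor A\rfloor-k$ linearly independent unstable directions in $C^{k,1}$.
\end{corollary}

\begin{proof}
Apply the two theorems to $\bar b=-\epsilon\tau^N$ for $k<N\leq\lfloor A\rfloor$ and any $\epsilon>0$. Extended by zero to $\tau<0$, these data are $O(\epsilon)$ in $C^{k,1}$.
\end{proof}

We deduce Theorem~\ref{thm:2}, and later Theorem~\ref{thm:3}, from two lemmas with the following common setting. The background is admissible and $C^2$, the data are $C^2$, and $-\delta\leq v_-\leq0$. The data either stop at $p_+$ or continue beyond it with $\bar b=0$. Put
\[
b_1=\min_{\calC'}\bar b',\qquad h=\max_{\calC'}|\bar b|,
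\]
and assume that $0<-b_1\leq\lambda^{-1}$. Define an effective width $\ell$, a small parameter $\eta$ and a time $T$ by
\begin{equation}\label{eq:params}
\ell=\delta+\frac{h}{|b_1|},\qquad \eta=\frac{\ell}{|b_1|^{1/(A-1)}},\qquad \lambda|b_1|(e^{\omega T}-1)=1.
\end{equation}
We measure the perturbation with the weights
\[
H=he^{\kappa A\tau},\qquad m=\ell e^{\kappa\tau},\qquad \phi=|x|+m.
\]
Since $2\leq e^{\omega T}\leq2/(\lambda|b_1|)$, we have $T\gtrsim1$ and, for $\eta\leq1$,
\begin{equation}\label{eq:weights}
he^{\omega\tau}\lesssim\ell,\qquad \delta+H\lesssim m\lesssim\eta\qquad\text{when }-\delta\leq\tau\leq T+1.
\end{equation}

We work in a strip $|x|\leq x_0$. We first fix $x_0$ small, depending on the background, and then take $\eta$ small, depending on the background and $x_0$. Thus $\phi\lesssim x_0+\eta$ is small up to time $T+1$. The constants in the two lemmas do not depend on $x_0$.

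\begin{lemma}\label{lem:estimates}
The following estimates hold on the part $\tau\leq T+1$ of the maximal development in the strip.
\begin{enumerate}
\item We have $|\tau-u|\lesssim\phi$, and $|x|\lesssim m$ if $v\leq\delta$. Moreover,
\[
|b|+|q|\lesssim H,\qquad |a|+|\ulL a|\lesssim\phi H.
\]
\item Let $\theta=\lambda(e^{\omega\tau}-e^{\omega v})$. Then $\tJ=e^{-\kappa\tau}J$ and $\tW=e^{-\kappa A\tau}W$ satisfy
\begin{align}
\tJ&=D_0(1+\sigma\theta)+O(\phi)(1+|\sigma|\theta),\label{eq:J}\\
\tW&=\sigma+O(\phi|\sigma|+he^{\kappa\tau}).\label{eq:W}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The amplitude.} On $\calC'$, the equations \eqref{eq:constraint} give $|a|\lesssim h\delta$. So $s_+$ is bounded there, and $|x|\lesssim\delta$ because $\calC'$ passes through $O$. On any closed rectangle of the development, we make the bootstrap assumption
\begin{equation}\label{eq:boot}
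|a|+|b|\leq2H
\end{equation}
up to some time. It holds near $p_-$, and we will improve it.

Along an ingoing characteristic, \eqref{eq:taylor} gives $\dot x=\kappa x+O(x^2+H)$. Hence $\frac{d}{d\tau}|x|\geq\frac\kappa2|x|-Cm$ almost everywhere. For a large constant $K$, the function $\psi=|x|+Km$ then satisfies $\dot\psi\geq\frac\kappa2\psi$. As $\psi$ is comparable to $\phi$, it follows that
\begin{equation}\label{eq:integrable}
\max_{[v,\tau]}\phi+\int_v^\tau\phi\,d\tau'\lesssim\phi(\tau)
\end{equation}
along the characteristic. We also have
\[
\frac{d}{d\tau}(e^{-\kappa\tau}x)=O(\phi)\,e^{-\kappa\tau}x+O(he^{\omega\tau}).
\]
If $v\leq\delta$, Gr\"onwall's inequality gives $e^{-\kappa\tau}|x|\lesssim\delta+he^{\omega\tau}\lesssim\ell$, that is, $|x|\lesssim m$.

In particular $|x|\lesssim m$ on $\ulC_{p_-}$. An outgoing characteristic starts on this curve and moves with speed $s_+\geq D_0/2$. It therefore reaches $(\tau,x)$ within a time $O(\phi)$, which shows that $|\tau-u|\lesssim\phi$. Along it $La=O(H)$ and $H$ increases, so $|a|\lesssim\phi H$. Using this in \eqref{eq:taylor}, we get
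\[
\ulL(b/H)=(f-\kappa Ab)/H=O(\phi).
\]
On $\calC$ we have $|b|/H\leq e^{\kappa A\delta}$. By \eqref{eq:integrable},
\[
|a|+|b|\leq(e^{\kappa A\delta}+C\phi)H\leq\tfrac32H.
\]
This improves \eqref{eq:boot}, which therefore holds up to time $T+1$.

\emph{The derivatives of $a$.} On $\ulC_{p_-}$ we have $a=b=0$ and $La=\ulL a=0$, so $Y=0$. By Lemma~\ref{lem:lax}, $|LY|\lesssim|Y|+H$ as long as $|Y|\leq1$. Integrating along an outgoing characteristic for a time $O(\phi)$ gives $|Y|\lesssim\phi H$, so the condition $|Y|\leq1$ persists. Since $b^2\lesssim\phi H$, the other two bounds of Lemma~\ref{lem:lax} complete part (a).

\emph{The derivative of $b$.} By part (a) and \eqref{eq:taylor}, the system \eqref{eq:john} takes the form
\[
\frac{d\tJ}{d\tau}=O(\phi)\tJ+k_+e^{\omega\tau}\tW,\qquad
\frac{d\tW}{d\tau}=O(\phi)\tW+O(he^{\kappa\tau})\tJ.
\]
Fix a point on the characteristic, and let $\phi$, $\theta$ and $H$ denote the values at that point. Let $M$ be the maximum of $\tJ$ up to that point. By \eqref{eq:integrable}, the integrating factors of both equations are $1+O(\phi)$. Since $u=0$ on $\calC$, part (a) and \eqref{eq:integrable} also give $|v|\lesssim\phi$. So the initial values are $\tJ=D_0+O(\phi)$ and $\tW=\sigma+O(\phi|\sigma|+h)$.

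For $v\leq\tau'\leq\tau$, the second equation now gives
\[
\tW(\tau')=\sigma+O(\phi|\sigma|)+O(he^{\kappa\tau'})(1+M).
\]
Insert this into the first equation and use $\int_v^{\tau'}k_+e^{\omega s}\,ds=D_0\theta(\tau')$. The result is
\[
\tJ(\tau')=D_0\big(1+\sigma\theta(\tau')\big)+O(\phi)(1+|\sigma|\theta)+O(H)(1+M).
\]
As $H$ is small, this implies $M\lesssim1+|\sigma|\theta$. Substituting back and using $he^{\kappa\tau}\theta\lesssim H\lesssim\phi$, we obtain \eqref{eq:J} and \eqref{eq:W}.
\end{proof}

Let $u_*$ be the supremum of those $u_1$ for which the development contains the rectangle $[0,u_1]\times[v_-,\delta]$, and put
\[
\calR=\{0\leq u<u_*,\ v_-\leq v\leq\delta\}.
\]

\begin{lemma}\label{lem:shock}
We have $u_*=T+O(\eta)$, and a shock forms in $\calR$. Both $\calR$ and every ingoing characteristic with $\sigma=b_1$ lie in $\{\tau\leq T+C\eta\}$. On the part $v\leq\delta$, $\tau\leq T+1$ of the development, $|x|+|a|+|b|\lesssim\eta$.
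\end{lemma}

\begin{proof}
Suppose that $v\leq\delta$ and $\tau\leq T+1$. Lemma~\ref{lem:estimates} gives $\phi\lesssim\eta$ and the last assertion, so the sides of the strip play no role. It also shows that $q$ and $W$ are bounded and that $D\geq D_0/2$. Hence the gradient is bounded wherever $J$ is bounded below, and the development can end only where $J\to0$.

The definition of $T$ gives
\begin{equation}\label{eq:theta}
|b_1|\theta-1=(1+\lambda|b_1|)\big(e^{\omega(\tau-T)}-1\big)+O(\eta).
\end{equation}
In particular $|b_1|\theta\lesssim1$. Let $\sigma_-=\max(-\sigma,0)\leq|b_1|$. Considering the two signs of $\sigma$ in \eqref{eq:J}, we find
\begin{equation}\label{eq:lower}
\tJ\geq D_0(1-\sigma_-\theta)-C\eta.
\end{equation}
By \eqref{eq:theta} and \eqref{eq:lower}, $\tJ\geq\eta$ for $\tau\leq T-C\eta$, with a larger constant $C$. Since $\tau=u+O(\eta)$, this proves $u_*\geq T-C\eta>0$.

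On a characteristic with $\sigma=b_1$, formula \eqref{eq:J} reads $\tJ=D_0(1-|b_1|\theta)+O(\eta)$. Since $\tJ>0$, \eqref{eq:theta} forces this characteristic to end by time $T+C\eta$. Therefore $u_*\leq T+C\eta$. The set $\calR$ is connected, and $\tau=u+O(\eta)$ on it up to time $T+1$. So $\calR\subset\{\tau\leq T+C\eta\}$, and all the above estimates hold throughout $\calR$.

The continuation criterion now implies $\inf_\calR J=0$. On $\calR$ we have $|b_1|\theta\leq1+C\eta$. At points where $\tJ\leq\eta$, inequality \eqref{eq:lower} therefore gives $\sigma=(1+O(\eta))b_1$. Since $he^{\kappa\tau}\leq m|b_1|\lesssim\eta|b_1|$, formula \eqref{eq:W} gives $\tW\leq b_1/2<0$ at these points. By \eqref{eq:Lb}, $Lb\to-\infty$ as $J\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
The background is $C^2$ because $A>2$. For small $\delta$, the function $\bar b'$ decreases on $[0,\delta]$. Hence $b_1=\bar b'(\delta)$ and $h\leq\delta|b_1|$, and $|b_1|$ is comparable to $\delta^{N-1}$, with constants depending on the data. Thus $\ell\leq2\delta$ and
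\[
\eta=O\big(\delta^{(A-N)/(A-1)}\big)\to0\qquad\text{as }\delta\to0.
\]
By Lemma~\ref{lem:shock}, a shock forms.

For the bound on the whole development, consider an ingoing characteristic with label $v\in(0,\delta]$. Apply Lemma~\ref{lem:shock} with $v$ in place of $\delta$. This characteristic has the minimal slope $\sigma=b_1$ for the shortened data, so the lemma covers all of it. It gives $|x|+|a|+|b|=O(v^{(A-N)/(A-1)})$.
\end{proof}

\subsection{Smooth Perturbations}

We now allow the data to reach inside the sonic cone. The last part of the theorem requires a background defined in the whole exterior region.

\begin{definition}\label{def:ext}
A smooth admissible background is \emph{regular in the exterior} if it is smooth for all $x\geq0$, its sonic cone is $\{x=0\}$, and $(\rho,\xi)$ extends smoothly to $\{t=0,\ r>0\}$, with $\rho>0$ throughout.
\end{definition}

That $\{x=0\}$ is the sonic cone is the standing convention of \cite{CRS}. It means that $S_->0$ for $x>0$, since a zero $x_1>0$ of $S_-$ would give a characteristic $\{x=x_1\}$ ending at the implosion point. Definition~3.11 of \cite{CRS} asks for this regularity together with a stability property of the exterior. We do not assume the latter.

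\begin{theorem}\label{thm:3}
Consider a smooth admissible background and $C^\infty$ data with $v_-=-\delta$, such that $\bar b$ vanishes to infinite order at $p_-$. Fix an integer $N\geq1$ and set
\[
b_1=\min_{\calC'}\bar b',\qquad B_N=\max_{\calC'}|\bar b^{(N)}|,\qquad \Lambda=\frac{(2\delta)^{N-1}B_N}{|b_1|(N-1)!}.
\]
Suppose that $0<-b_1\leq\lambda^{-1}$ and that
\begin{equation}\label{eq:small}
\varepsilon:=\frac{\delta\Lambda}{|b_1|^{1/(A-1)}}
\end{equation}
is sufficiently small, depending only on the background. Define $T$, $u_*$ and $\calR$ as above.
\begin{enumerate}
\item A shock forms in $\calR$, and $u_*=T+O(\varepsilon)$. The perturbation is $O(\varepsilon)$ in $L^\infty$ on the part $\tau\leq T+1$ of the maximal development of $\calC'$, which contains $\calR$.

\item Suppose also that $\bar b'(\delta)=0$, and let $\ulC_{p_+}$ be the ingoing characteristic from $p_+$ in the maximal development. Then the shock forms at a positive distance from $\ulC_{p_+}$. The solution is bounded in $C^1$ along $\ulC_{p_+}$, and there
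\begin{gather*}
|x|\lesssim\Lambda\delta e^{\kappa u},\qquad |a|+|\ulL a|\lesssim\Lambda B_N\delta^{N+1}e^{\kappa(A+1)u},\\
|b|+|Lb|\lesssim B_N\delta^Ne^{\kappa Au}\lesssim B_N\delta^{N-1}e^{\kappa(A-1)u}.
\end{gather*}

\item Suppose also that $\bar b=0$ for $\tau\geq\delta$ and that the background is regular in the exterior. Then $\calC$ extends to $\{t=0\}$. The solution exists and is smooth in the domain of dependence of $\ulC_{p_+}$ and $\calC\cap\{\tau\geq\delta\}$, up to and including $t=0$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $\chi\in C_c^\infty(-1,1)$ be nonzero, and let $\lfloor A\rfloor<s<A$. The pulses $\bar b=\delta^s\chi(\tau/\delta)$ tend to zero in $C^{\lfloor A\rfloor}$ as $\delta\to0$. For small $\delta$ they satisfy all the conditions on the data in Theorem~\ref{thm:3}.
\end{corollary}

\begin{proof}
The parameter $\Lambda$ is independent of $\delta$, and $b_1=\delta^{s-1}\min\chi'<0$. So $b_1\to0$, and $\varepsilon$ is a constant multiple of $\delta^{(A-s)/(A-1)}$. To make the solution of \eqref{eq:constraint} pass through $O$, choose $x(p_-)\in[-C\delta,0]$ by the intermediate value theorem.
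\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
\emph{Part (a).} Taylor's formula at $p_-$ gives $|\bar b'|\leq\Lambda|b_1|$ on $\calC'$, so $\Lambda\geq1$ and $h\leq2\delta\Lambda|b_1|$. It also gives $h\leq(2\delta)^NB_N/N!$. Therefore
\begin{equation}\label{eq:convert}
\ell\leq3\Lambda\delta,\qquad h\leq2B_N\delta^N,\qquad\eta\leq3\varepsilon.
\end{equation}
Part (a) is now Lemma~\ref{lem:shock}.

\emph{Part (b).} The development is a union of rectangles and the gradient is unbounded on $\calR$, so $\ulC_{p_+}=\{v=\delta,\ 0\leq u<u_*\}$. Choose $v_1<\delta$ such that $|\bar b'|\leq|b_1|/2$ on $[v_1,\delta]$. In the band $\calR\cap\{v\geq v_1\}$, inequality \eqref{eq:lower} gives $\tJ\geq D_0/4$, so the gradient is bounded there. Along an outgoing characteristic we have $d\tau=(J/D)\,dv$. Every such characteristic thus needs a time $\gtrsim\delta-v_1$ to cross the band, and it is uniformly transversal to $\ulC_{p_+}$. So the band has positive width, and it separates the shock from $\ulC_{p_+}$.

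Wherever $\sigma=0$ and Lemma~\ref{lem:estimates} applies, \eqref{eq:J} and \eqref{eq:W} give
\begin{equation}\label{eq:flat}
\tJ\geq D_0/2,\qquad |\p_xb|=e^{\omega\tau}|\tW|/\tJ\lesssim H,\qquad |Lb|\lesssim H.
\end{equation}
On $\ulC_{p_+}$ we therefore have
\[
|x|\lesssim m,\qquad |a|+|\ulL a|\lesssim mH,\qquad |b|+|Lb|\lesssim H.
\]
The stated bounds follow from \eqref{eq:convert}, since $\tau=u+O(\eta)$ and $\delta e^{\kappa u}\lesssim\eta$.

\emph{Part (c).} We first continue the solution to $x=x_0$. At points with $u<u_*$ and $v\geq\delta$, Lemma~\ref{lem:estimates} gives $\tau\leq T+C(x_0+\eta)$ as long as $\tau\leq T+1$. So the time $T+1$ is never reached, and the lemma applies at all such points in the strip. Since $\sigma=0$ there, the lemma and \eqref{eq:flat} show that $(a,b)$ is $O(\eta)$ in $C^1$. Both speeds are positive at $x=x_0$, so characteristics can only leave the strip there. By the continuation criterion, the solution exists up to $x=x_0$ for all $u<u_*$. From now on, constants may depend on $x_0$.

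The rest of the exterior takes a finite time to cross in the coordinates
\[
\zeta=tr^{-1/\beta}=-e^{-x/\beta}\in[\zeta_0,0],\qquad y=\log r,
\]
where $\zeta_0=-e^{-x_0/\beta}$. Write $R_\pm=\beta r^{1-1/\beta}\hat R_\pm$ and $\xi\pm c=\beta r^{1-1/\beta}\hat c_\pm$. Then
\[
r^{1/\beta}\big(\p_t+(\xi\pm c)\p_r\big)=s_\pm\p_\zeta+\beta\hat c_\pm\p_y,\qquad s_\pm=1-\zeta\hat c_\pm.
\]
By scaling, the equations \eqref{eq:riemann} for $\hat R_\pm$ do not contain $y$ explicitly. For the background, $\hat R_\pm$ are smooth functions of $\zeta\in[\zeta_0,0]$ alone. Its speeds $s_\pm$ are positive on this closed interval: they equal $S_\pm>0$ for $\zeta<0$, and they equal $1$ at $\zeta=0$.

Dividing by $s_\pm$, we find that the perturbation $(\hat a,\hat b)=e^{x/\beta}(a,b)$ of $(\hat R_+,\hat R_-)$ solves
\begin{equation}\label{eq:outer}
(\p_\zeta+\Gamma_+\p_y)\hat a=\hat g,\qquad(\p_\zeta+\Gamma_-\p_y)\hat b=\hat f.
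\end{equation}
For small $(\hat a,\hat b)$, the speeds $\Gamma_\pm=\beta\hat c_\pm/s_\pm$ and the sources $\hat f,\hat g$ are smooth functions of $(\zeta,\hat a,\hat b)$. The sources vanish when $\hat a=\hat b=0$, and
\[
\Gamma_+-\Gamma_-=\frac{\beta(\hat c_+-\hat c_-)}{s_+s_-}\gtrsim1.
\]

Fix $u_1<u_*$. Let $U(\zeta)$ be the supremum of $|\hat a|+|\hat b|+|\p_y\hat a|+|\p_y\hat b|$ over the part $0\leq u\leq u_1$ of a level set of $\zeta$. We have shown that $U(\zeta_0)\lesssim\eta$. On $\calC$ we have $\hat b=0$, so the first equation of \eqref{eq:outer} is an ODE for $\hat a$. It shows that $\calC$ reaches $\zeta=0$ and that $|\hat a|\lesssim\eta$ on it. The second equation then gives $(\Gamma_+-\Gamma_-)\p_y\hat b=-\hat f=O(\eta)$ on $\calC$.

Backward outgoing characteristics end on $\{\zeta=\zeta_0\}$, and backward ingoing characteristics end there or on $\calC$. Integrating \eqref{eq:outer} and its $y$-derivative along them gives
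\[
U(\zeta)\lesssim\eta+\int_{\zeta_0}^\zeta U(\zeta')\,d\zeta'
\]
as long as $U$ is small. Since $|\zeta_0|\leq1$, Gr\"onwall's inequality yields $U\lesssim\eta$, uniformly in $u_1$. By the continuation criterion, the solution exists and is smooth up to $\zeta=0$, that is, up to $t=0$. As $u_1<u_*$ was arbitrary, this covers the whole domain of dependence.
\end{proof}

\end{document}
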